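\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\hp}{\mathbin{\#}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The Heisenberg product: one bijection]
{The Heisenberg product: one bijection for commutative and non-commutative symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar, Ferrer Santos and Moreira proved that non-commutative symmetric functions are closed under the Heisenberg product, with structure constants that count integer matrices having prescribed margins and a zero corner. The same rule holds for commutative symmetric functions. We derive both rules directly from the definitions, by intersecting the blocks of two decompositions of a set. The proofs use no shuffle formula, no double cosets and no previous result on descent algebras. We also show that left multiplication by the sum of all identity permutations turns the Heisenberg product into Solomon's product, which corrects a remark in the original preprint.
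\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General description of the argument}

Figure~\ref{F:plan} summarizes this note. Its bottom row is the main theorem of Aguiar, Ferrer Santos and Moreira~\cite[Section~7]{AFM}, announced in~\cite{AFM04}: the rule for the Heisenberg product in the basis $(X_\alpha)$ of non-commutative symmetric functions. Its top row is their rule for complete homogeneous symmetric functions~\cite[Section~3]{AFM}. We obtain both from the bijection in the middle row, which says that choosing a row and a column of a matrix is the same as choosing a cell.

\begin{figure}[ht]
\[
\xymatrix@R=26pt@C=70pt{
h_\alpha\hp h_\beta \ar@{=}[r] & \sum_M h_{c(M)}\\
\{\text{pairs }(A,B)\} \ar[r]^-{C_{ij}=B_i\cap A_j}_-{\cong}
 \ar[u]^{\text{characters}} \ar[d]_{\text{words}}
& \{\text{arrays }(C_{ij})\} \ar[u] \ar[d]\\
X_\alpha\hp X_\beta \ar@{=}[r] & \sum_M X_{c(M)}
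}
\]
\caption{The two product rules and their common source.}
\label{F:plan}
\end{figure}

In~\cite{AFM} the two rules have separate proofs. For the non-commutative one, the product of two permutations is first expanded as a double sum over shuffles. The resulting quadruples of permutations are then sorted by matrices and matched with descent classes, by means of two lemmas proved in an appendix. The commutative rule is deduced from Mackey's formula and a third appendix lemma, on double cosets. There is also a shorter proof of closure, which rests on a theorem of Garsia and Reutenauer~\cite{GReu} and does not give the structure constants.

We keep track of the \emph{sets of letters} that the operations move, and never write down the permutations that move them. The shuffle formula and the three lemmas are then unnecessary. The bijection is in Section~\ref{S:decompositions}. It is applied to representations in Section~\ref{S:symmetric} and to words in Section~\ref{S:nc}. \emph{Sections~\ref{S:decompositions} and~\ref{S:nc} contain the complete proof of the main theorem}, and they quote no result. Section~\ref{S:projection} links the two contexts. Section~\ref{S:iso}, which is not needed for either rule, proves associativity and relates the Heisenberg product to Solomon's.

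The tools are classical in the case of the internal product, where the rule is due to Solomon~\cite{Sol}, Garsia and Remmel~\cite{GRem}, and Garsia and Reutenauer~\cite{GReu}. Intersection of blocks is Tits' product on the faces of the Coxeter complex (see the appendix to~\cite{Sol}). It underlies Bidigare's proof of Solomon's theorem~\cite{Bid,Bro}, and the description of double cosets of Young subgroups by matrices~\cite[Section~1.3]{JK}. Computing with descents as operators on words, or on a bialgebra, is the method of Reutenauer~\cite[Chapter~9]{Reu} and Patras~\cite{Pat}; see also~\cite{PS,Gri}. The authors of~\cite{AFM04,AFM} themselves indicate, without details, that closure can be proved by extending their product to the Coxeter complex, and our argument is close in spirit to that suggestion. What we supply is the observation that the definition of the Heisenberg product, evaluated on a word, is already such an intersection of blocks: each decomposition gets one extra block, and the two extra blocks must be disjoint.

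According to~\cite{AFM}, Moreira's thesis~\cite{Mor} contains a further combinatorial proof, modelled on an argument of Schocker. We have not been able to consult it. The later work known to us~\cite{Yin,Pel,OWZ} is concerned with the commutative product in the Schur basis.

\subsection{Terminology and notation}

The ground field $\field$ has characteristic zero, although Section~\ref{S:nc} is valid over any commutative ring. We put $[n]=\{1,\dots,n\}$ and denote its symmetric group by $S_n$. Coproducts are written $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$.

A \emph{weak composition} of $n$ is a finite sequence of non-negative integers with sum $n$. It is a \emph{composition}, written $\alpha\models n$, if no entry is zero. A matrix $M$ of non-negative integers is regarded as a weak composition by listing its rows one after another, starting with the top row. Deleting the zeros from this list gives a composition $c(M)$.

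References to sections of~\cite{AFM} follow the arXiv version.

\section{Decompositions and matrices}
\label{S:decompositions}

A \emph{decomposition} of a finite set is a finite sequence of pairwise disjoint subsets, possibly empty, whose union is the whole set. Its \emph{type} is the sequence of their sizes. For a weak composition $\gamma$ of $n$, let $D(\gamma)$ be the $S_n$-set of decompositions of $[n]$ of type $\gamma$. In particular, for a matrix $M=(m_{ij})$, the elements of $D(M)$ are arrays of sets $(C_{ij})$ with $|C_{ij}|=m_{ij}$. If $\gamma$ has a negative entry we put $D(\gamma)=\emptyset$.

\begin{definition}
Let $\alpha=(a_1,\dots,a_r)\models p$, $\beta=(b_1,\dots,b_s)\models q$ and $n\ge0$.
\begin{enumerate}
\item $\M^n_{\alpha,\beta}$ is the set of matrices $(m_{ij})_{0\le i\le s,\;0\le j\le r}$ of non-negative integers with column sums $(n-p,a_1,\dots,a_r)$, row sums $(n-q,b_1,\dots,b_s)$, and $m_{00}=0$.
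\item $\Pairs^n_{\alpha,\beta}$ is the set of pairs $(A,B)$ of decompositions
\[
A=(A_0,\dots,A_r)\in D(n-p,\alpha),\qquad
B=(B_0,\dots,B_s)\in D(n-q,\beta)
\]
such that $A_0\cap B_0=\emptyset$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{L:bijection}
The rule $C_{ij}=B_i\cap A_j$ defines an isomorphism of $S_n$-sets
\[
\Pairs^n_{\alpha,\beta}\;\cong\bigsqcup_{M\in\M^n_{\alpha,\beta}}D(M).
\]
Both sides are empty unless $\max(p,q)\le n\le p+q$.
\end{lemma}

\begin{proof}
The map commutes with $S_n$, and its inverse is given by $A_j=\bigcup_iC_{ij}$ and $B_i=\bigcup_jC_{ij}$. The conditions on the two sides match, because $|A_j|$, $|B_i|$ and $|A_0\cap B_0|$ are the column sums, the row sums and the corner of the matrix $(|C_{ij}|)$. Finally, $[n]$ has disjoint subsets of sizes $n-p$ and $n-q$ only when $n$ is in the stated range.
\end{proof}

\part{The commutative context}

\section{The Heisenberg product of symmetric functions}
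\label{S:symmetric}

\subsection{Representations and symmetric functions}

For $\max(p,q)\le n\le p+q$, let $K_n$ be the Young subgroup $S_{n-q}\times S_{p+q-n}\times S_{n-p}$ of $S_n$. It also embeds in $S_p\times S_q$, by
\begin{equation}
\label{E:embedding}
(\sigma,\rho,\tau)\mapsto(\sigma\times\rho,\;\rho\times\tau).
\end{equation}

\begin{definition}[\cite{AFM}]
The \emph{Heisenberg product} of an $S_p$-module $U$ and an $S_q$-module $W$ is
\begin{equation}
\label{E:def-rep}
U\hp W=\bigoplus_{n=\max(p,q)}^{p+q}
\Ind_{K_n}^{S_n}\Res^{S_p\times S_q}_{K_n}(U\otimes W).
\end{equation}
The Frobenius characteristic carries it to a bilinear product $\hp$ on the space $\Lambda$ of symmetric functions.
\end{definition}

For $n=p+q$ the map~\eqref{E:embedding} is the identity, and the summand is the external (induction) product. For $n=p=q$ it is the diagonal, and the summand is the internal (Kronecker) product. This is the \emph{interpolation property}.

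We use two textbook facts.
\begin{enumerate}
\item[(a)] For a weak composition $\gamma=(c_1,\dots,c_k)$, the permutation module $\field D(\gamma)$ has Frobenius characteristic $h_\gamma=h_{c_1}\cdots h_{c_k}$, where $h_0=1$. These functions span $\Lambda$ \cite[I.2 and I.7]{Mac}.
\item[(b)] If a representation of a finite group is a direct sum of subspaces that the group permutes transitively, then it is induced from any one of them, viewed as a representation of its stabilizer \cite[Section~7.1]{Ser}.
\end{enumerate}

\subsection{The product of complete homogeneous functions}

\begin{theorem}[{\cite[Section~3]{AFM}}]
\label{T:commutative}
For all compositions $\alpha\models p$ and $\beta\models q$,
\[
h_\alpha\hp h_\beta=\sum_{n=\max(p,q)}^{p+q}\;\sum_{M\in\M^n_{\alpha,\beta}}h_{c(M)}.
\]
\end{theorem}

\begin{proof}
Fix $n$ in this range, and group the basis elements $(A,B)$ of $\field\Pairs^n_{\alpha,\beta}$ according to the pair of disjoint sets $(A_0,B_0)$. The group $S_n$ permutes these pairs transitively, and $K_n$ is the stabilizer of
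\[
A_0=\{p+1,\dots,n\},\qquad B_0=\{1,\dots,n-q\}.
\]
For this choice, the remaining blocks form an arbitrary decomposition of $\{1,\dots,p\}$ of type $\alpha$ and an arbitrary decomposition of $\{n-q+1,\dots,n\}$ of type $\beta$. After subtracting $n-q$ in the second one, we get the set $D(\alpha)\times D(\beta)$, with $K_n$ acting through~\eqref{E:embedding}. By (b) and Lemma~\ref{L:bijection},
\[
\Ind_{K_n}^{S_n}\Res^{S_p\times S_q}_{K_n}\bigl(\field D(\alpha)\otimes\field D(\beta)\bigr)
\cong\field\Pairs^n_{\alpha,\beta}
\cong\bigoplus_{M\in\M^n_{\alpha,\beta}}\field D(M).
\]
Sum over $n$ and apply (a).
\end{proof}

\part{The non-commutative context}

\section{The Heisenberg product of non-commutative symmetric functions}
\label{S:nc}

\subsection{Endomorphisms, permutations and descents}

We recall the definitions from~\cite{AFM04,AFM}. The \emph{Heisenberg product} of two linear endomorphisms of a Hopf algebra is
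\begin{equation}
\label{E:def-end}
(f\hp g)(h)=\sum f(h_{(1)})_{(2)}\;g\bigl(h_{(2)}\,f(h_{(1)})_{(1)}\bigr).
\end{equation}
Let $T(V)$ be the tensor algebra of a vector space $V$, with the elements of $V$ primitive. Define a linear map $\Psi:\bigoplus_n\field S_n\to\End\bigl(T(V)\bigr)$ by
\[
\Psi(\sigma)(v_1\cdots v_n)=v_{\sigma(1)}\cdots v_{\sigma(n)}
\qquad(\sigma\in S_n,\ v_1,\dots,v_n\in V),
\]
with $\Psi(\sigma)=0$ in the other degrees. We take $V$ infinite dimensional, so that $\Psi$ is injective. The Heisenberg product of permutations is determined by $\Psi(x\hp y)=\Psi(x)\hp\Psi(y)$.

For a weak composition $\gamma=(c_1,\dots,c_k)$ of $n$, cut $[n]$ into consecutive intervals of lengths $c_1,\dots,c_k$. Let $X_\gamma\in\field S_n$ be the sum of the permutations that increase on each interval, that is, whose descents occur only at the cuts. Zero parts do not affect $X_\gamma$. The $X_\alpha$ with $\alpha\models n$ form a basis of a subspace $\Sigma_n$ of $\field S_n$, and $\Sigma=\bigoplus_n\Sigma_n$ is the space of \emph{non-commutative symmetric functions}.

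\subsection{The product rule}

\begin{theorem}[{\cite[Section~7]{AFM}}]
\label{T:main}
For all compositions $\alpha\models p$ and $\beta\models q$,
\begin{equation}
\label{E:main}
X_\alpha\hp X_\beta=\sum_{n=\max(p,q)}^{p+q}\;\sum_{M\in\M^n_{\alpha,\beta}}X_{c(M)}.
\end{equation}
In particular, $\Sigma$ is closed under the Heisenberg product.
\end{theorem}

For example, when $\alpha=\beta=(3)$ the matrices are
$\left(\begin{smallmatrix}0&k\\k&3-k\end{smallmatrix}\right)$ with $0\le k\le3$, so that
\begin{equation}
\label{E:example}
X_{(3)}\hp X_{(3)}=X_{(3)}+X_{(1,1,2)}+X_{(2,2,1)}+X_{(3,3)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $w=v_1\cdots v_n$, with $n\ge0$ and $v_k\in V$. Give the letter $v_k$ the label $k$, which it keeps when it is moved. If $z$ is a word with distinct labels, let $z|_C$ be the subword formed by the letters with label in $C$, in the order in which they occur in $z$. Then
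\begin{equation}
\label{E:words}
\Delta(z)=\sum_{(C,C')}z|_C\otimes z|_{C'},
\qquad
\Psi(X_\gamma)(z)=\sum_{\substack{(C_1,\dots,C_k)\\ \text{of type }\gamma}}z|_{C_1}\cdots z|_{C_k},
\end{equation}
where both sums run over decompositions of the set of labels of $z$. The first formula holds because the letters are primitive. The second restates the definition of $X_\gamma$: a permutation that increases on each interval is determined by the images of the intervals, and these form an arbitrary decomposition of type $\gamma$. (If $z$ has the wrong length, both sides are zero.)

Put $f=\Psi(X_\alpha)$ and $g=\Psi(X_\beta)$. We evaluate~\eqref{E:def-end} at $w$. By~\eqref{E:words},
\[
\sum f(w_{(1)})\otimes w_{(2)}
=\sum_{A\in D(n-p,\alpha)}w|_{A_1}\cdots w|_{A_r}\otimes w|_{A_0}.
\]
Fix $A$ and let $z=w|_{A_0}\,w|_{A_1}\cdots w|_{A_r}$. A term of $\Delta(w|_{A_1}\cdots w|_{A_r})$ is specified by the set $B_0$ of labels in its second factor, which is any subset of $[n]$ disjoint from $A_0$. That second factor is $z|_{B_0}$. The first factor, multiplied on the left by $w|_{A_0}$, is $z|_{[n]\setminus B_0}$. Hence the contribution of $A$ to $(f\hp g)(w)$ is
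\begin{equation}
\label{E:contribution}
\sum_{B_0\subseteq[n]\setminus A_0}z|_{B_0}\;g\bigl(z|_{[n]\setminus B_0}\bigr)
=\sum_{B:\;(A,B)\in\Pairs^n_{\alpha,\beta}}z|_{B_0}\,z|_{B_1}\cdots z|_{B_s},
\end{equation}
where we expanded $g$ by~\eqref{E:words}. By the definition of $z$,
\[
z|_{B_i}=w|_{B_i\cap A_0}\,w|_{B_i\cap A_1}\cdots w|_{B_i\cap A_r}.
\]
Now sum over $A$, and apply Lemma~\ref{L:bijection} and then~\eqref{E:words}. With products taken in increasing order of the indices,
\begin{align*}
(f\hp g)(w)
&=\sum_{(A,B)\in\Pairs^n_{\alpha,\beta}}\;\prod_{i=0}^s\prod_{j=0}^r w|_{B_i\cap A_j}\\
&=\sum_{M\in\M^n_{\alpha,\beta}}\;\sum_{C\in D(M)}\;\prod_{i=0}^s\prod_{j=0}^r w|_{C_{ij}}
=\sum_{M\in\M^n_{\alpha,\beta}}\Psi(X_{c(M)})(w).
\end{align*}
These sums are empty unless $\max(p,q)\le n\le p+q$. Since the words $w$ span $T(V)$, the endomorphism $f\hp g$ is the image under $\Psi$ of the right hand side of~\eqref{E:main}.
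\end{proof}

\begin{remark}
\label{R:extremes}
The two classical rules come out as special cases. If $n=p+q$, the only matrix has $\alpha$ in row $0$ and $\beta$ in column $0$. It gives the \emph{external product}
\[
X_\alpha\star X_\beta=X_{(a_1,\dots,a_r,b_1,\dots,b_s)}.
\]
If $n=p=q$, then $A_0=B_0=\emptyset$, and~\eqref{E:contribution} shows that $(f\hp g)(w)=g(f(w))$. Since $\Psi(\tau)\circ\Psi(\sigma)=\Psi(\sigma\tau)$, the component of degree $n$ of~\eqref{E:main} is the product $X_\alpha X_\beta$ in $\field S_n$. So $\Sigma_n$ is a subalgebra of $\field S_n$, and its product, \emph{Solomon's product}, obeys the rule of Garsia, Remmel, Reutenauer and Solomon.
\end{remark}

\section{From non-commutative to commutative symmetric functions}
\label{S:projection}

Let $\pi:\Sigma\to\Lambda$ be the linear surjection with $\pi(X_\alpha)=h_\alpha$.

\begin{corollary}[{\cite[Section~8]{AFM}}]
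\label{C:projection}
For all $x,y\in\Sigma$ we have $\pi(x\hp y)=\pi(x)\hp\pi(y)$.
\end{corollary}

\begin{proof}
Compare Theorems~\ref{T:commutative} and~\ref{T:main}. Both were proved for arbitrary compositions, so no reordering of parts is needed.
\end{proof}

\section{An isomorphism between the Heisenberg and composition products}
\label{S:iso}

Write $(f\star g)(h)=\sum f(h_{(1)})\,g(h_{(2)})$ for convolution. The next identity is a form of the standard representation of the Heisenberg double of $H$ by operators on $H$; compare~\cite[Section~9.4]{Mon}.

\begin{proposition}
\label{P:conjugation}
Let $H$ be a cocommutative Hopf algebra. The map $f\mapsto\id\star f$ is a bijection of $\End(H)$, and
\[
\id\star(f\hp g)=(\id\star g)\circ(\id\star f).
\]
\end{proposition}

\begin{proof}
The inverse map is left convolution with the antipode. At $h\in H$, the two sides of the identity take the values
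\begin{gather*}
\sum h_{(1)}\,f(h_{(2)})_{(2)}\;g\bigl(h_{(3)}\,f(h_{(2)})_{(1)}\bigr),\\
\sum h_{(1)}\,f(h_{(3)})_{(1)}\;g\bigl(h_{(2)}\,f(h_{(3)})_{(2)}\bigr).
\end{gather*}
These agree by cocommutativity, used once for $h$ and once for the value of $f$.
\end{proof}

\begin{corollary}[\cite{AFM}]
The Heisenberg products of $\Sigma$ and of $\Lambda$ are associative.
\end{corollary}

\begin{proof}
Composition is associative and $T(V)$ is cocommutative, so $\hp$ is associative on $\End\bigl(T(V)\bigr)$ by Proposition~\ref{P:conjugation}. This passes to $\Sigma$ through the injection $\Psi$, and then to $\Lambda$ by Corollary~\ref{C:projection}.
\end{proof}

Let $\widehat\Sigma=\prod_{n\ge0}\Sigma_n$, with Solomon's product taken degree by degree. The products $\hp$ and $\star$ also extend to $\widehat\Sigma$, because the component of degree $n$ of a product depends only on the components of degree at most $n$ of the factors. Put $E=\sum_{n\ge0}X_{(n)}$.

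\begin{corollary}
\label{C:iso}
The map $x\mapsto E\star x$ is an isomorphism of algebras from $\widehat\Sigma$ with the Heisenberg product to $\widehat\Sigma$ with Solomon's product.
\end{corollary}

\begin{proof}
The map is bijective because $E$ has constant term $1$, and is therefore invertible for $\star$. Extend $\Psi$ to $\widehat\Sigma$ degree by degree. It remains injective, it preserves $\star$ by~\eqref{E:words}, and $\Psi(E)=\id$. By Proposition~\ref{P:conjugation} and Remark~\ref{R:extremes},
\[
\Psi\bigl(E\star(x\hp y)\bigr)
=\Psi(E\star y)\circ\Psi(E\star x)
=\Psi\bigl((E\star x)(E\star y)\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The commutative counterpart of Corollary~\ref{C:iso} is proved in~\cite[Section~10]{AFM}. The last remark of that section asserts that neither $x\mapsto x\star E$ nor $x\mapsto E\star x$ is multiplicative. It tests the first map on~\eqref{E:example} and treats the second by analogy. Corollary~\ref{C:iso} shows that the assertion about the second map is incorrect. In that example, for $m\ge3$, Solomon's rule gives
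\[
X_{(m,3)}X_{(m,3)}=X_{(m,3)}+X_{(m-1,1,1,2)}+X_{(m-2,2,2,1)}+X_{(m-3,3,3)},
\]
which is the component of degree $m+3$ of $E\star(X_{(3)}\hp X_{(3)})$. In terms of matrices, multiplying by $E$ lifts the condition $m_{00}=0$. The corner is the first entry read, and so $E$ belongs on the left.
\end{remark}

\end{document}
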